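# The typical number of local minima of the CDMA multiuser MAP demodulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the local minima of the maximum-*a-posteriori* (MAP) Hamiltonian of a randomly spread CDMA system, for typical realizations and without replicas. Let there be $K$ users, $\alpha K$ chips and noise variance $1/\beta_s$. Under heavy load we prove that the logarithm of the number of local minima, divided by $K$, is
$$\log 2-\frac{\alpha}{2}\log\frac{2\log(1/\alpha)}{\alpha}-\frac{\alpha}{2\beta_s}+o(\alpha),$$
which is strictly below the annealed value. For every load and every positive noise level, we prove that there are exponentially many local minima with energy per user arbitrarily close to the ground state. They are stable against simultaneous flips of a positive fraction of the bits, and are enclosed by barriers of order $K$.

**Keywords:** CDMA, metastable states, quenched complexity, cavity method, energy barriers

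## 1. Introduction

MAP demodulation in code-division multiple access (CDMA) is a ground-state problem for a disordered Ising system [1]. Local search stops at metastable states, so their number and depth bear on how hard the problem is. Hatchett and Inoue [2] adapted the Tanaka–Edwards method [3] to count the states stable against single-bit flips. They derived annealed and replica-symmetric saddle point equations and solved them numerically. They found an exponential count, which under heavy load exceeds that of the Sherrington–Kirkpatrick (SK) model. Their derivation is not rigorous, and they left stability against cluster flips open.

Later rigorous work on demodulation has mainly treated other regimes. Sun [4] showed that local optima are global at small load when the noise vanishes as $K\to\infty$. Papailiopoulos [5] showed that bit flipping after a linear estimate recovers the signal in square Gaussian systems above the logarithmic signal-to-noise threshold. Hassibi et al. [6] constructed special instances with exponentially many local minima. For Gaussian spin glasses, annealed counts are known rigorously [7, 8]. Gapped states of the zero-field SK model were found by second moment methods [9, 10], and they imply slow mixing [11]. Multiple valleys were established in [12, 13]. These results do not cover the CDMA Hamiltonian, which contains a planted signal and is not a Gaussian process. To our knowledge, no exponential lower bound has been proved for its typical number of local minima at fixed load and noise.

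We determine the quenched exponent in closed form, up to $o(\alpha)$, under heavy load. We also prove its positivity for all parameters, even for states that resist flips of extensive clusters and lie just above the ground state.

Section 2 gives the model and the results. Section 3 treats heavy load. Section 4 finds many separated low-energy states by a cavity argument, and Section 5 turns them into stable minima. Section 6 is a summary. Two lemmas are proved in the appendices.

## 2. The model CDMA system and its local minima

There are $K$ users and $N$ chips, with $N/K\to\alpha>0$. The received signal is
$$y=As^0+\nu,\qquad A_{\mu k}=b_k^\mu/\sqrt K,\qquad \nu\sim N(0,\beta_s^{-1}I).$$
The $b_k^\mu$ are independent uniform signs, as in [2], or independent standard Gaussians. By symmetry we take $s^0=\mathbf 1$. We identify an estimate $s\in\{\pm1\}^K$ with its error pattern $x=(\mathbf 1-s)/2$. Up to a positive factor and an additive constant, the MAP Hamiltonian is
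$$H(x)=\tfrac18\|y-As\|^2=\tfrac12\|w+Ax\|^2,\qquad w=\nu/2\sim N(0,\sigma^2I),\quad \sigma^2=1/(4\beta_s).$$

Let $a_i$ be the columns of $A$, and $J$ the off-diagonal part of $A^TA$. Let $s_D$ equal $s$ on $D$ and zero elsewhere. Flipping the bits in $D$ gives $x^D=x+s_D$, and
$$H(x^D)-H(x)=\sum_{i\in D}\ell_i(x)+\tfrac12 s_D\cdot Js_D,\qquad \ell_i(x)=s_i\,a_i\cdot(w+Ax)+\tfrac12\|a_i\|^2. \tag{1}$$
If the bits are flipped independently with probabilities $p_i$, the mean change is
$$\sum_i p_i\ell_i+\tfrac12\sum_{i,j}p_ip_js_is_jJ_{ij}. \tag{2}$$

A state is a local minimum if all $\ell_i\ge0$. We write $g_0$ for the number of local minima, $|x-x'|$ for Hamming distance, and
$$\mathcal G(\Delta)=\{x:H(x)\le\min H+\Delta K\}.$$
Call $x$ a **$(\kappa,h)$-trap** if, for some $\rho\ge\kappa K$:

- $x$ minimizes $H$ in the Hamming ball of radius $2\rho$ around it, which we call its ball;
- $H\ge H(x)+hK$ at all distances from $x$ in $[\rho,2\rho]$.

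"W.h.p." means with probability tending to one as $K\to\infty$, all other parameters being fixed. A statement holds w.h.p. on an event $F$ if the probability that $F$ occurs and the statement fails tends to zero.

**Theorem 1 (heavy load).** *Put*
$$\Phi_0(\alpha,\beta_s)=\log 2-\frac{\alpha}{2}\log\frac{2\log(1/\alpha)}{\alpha}-\frac{\alpha}{2\beta_s}.$$
*For all $\beta_s,\eta>0$ there is $\alpha_0>0$ such that, for each $\alpha<\alpha_0$, w.h.p.*
$$|K^{-1}\log g_0-\Phi_0|\le\eta\alpha .$$
*The same estimate holds for the number of $(\alpha^{1+\eta},\alpha^{2+\eta})$-traps.*

**Theorem 2 (every load).** *For all $\alpha,\beta_s>0$ there are $c,\Delta_0>0$ with the following property. For each $\Delta\in(0,\Delta_0)$ there are $\kappa,h>0$ such that, w.h.p., $\mathcal G(\Delta)$ contains at least $\exp(c\Delta^{12}K)$ $(\kappa,h)$-traps with pairwise disjoint balls.*

Besides the central limit theorem (CLT), we use three standard facts [14, 15].

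**(a)** W.h.p. $\|A\|\le C$ and $\|w\|\le C\sqrt K$. Also $\|a_i\|^2=\alpha+o(1)$ and $J_{ij}=o(1)$, uniformly in $i,j$. If $A'$ consists of $m\sim\alpha'K$ rows and $f\log(e/f)\le\alpha'$, then w.h.p.
$$\max_{|D|\le fK}\Big\|\tfrac Km A_D'^{\,T}A'_D-I\Big\|\le C\sqrt{f\log(e/f)/\alpha'}, \tag{3}$$
with $C$ absolute. In particular, when $f\log(e/f)\le\alpha$, all $|D|\le fK$ satisfy
$$\|J_{DD}\|\le L(f):=C\sqrt{\alpha f\log(e/f)}.$$

**(b)** A concave $\lambda$-Lipschitz function of independent signs and standard Gaussians deviates from its mean by more than $u$ with probability at most $Ce^{-cu^2/\lambda^2}$. Concavity is not needed for Gaussians alone.

**(c)** Let $g$ be standard Gaussian. For at most $M$ vectors $v$ of norm at most $r$, independent of $g$, we have $\max_v|g\cdot v|\le2r\sqrt{\log M}$ w.h.p. as $M\to\infty$.

Both theorems rest on two lemmas. The first is a form of the barrier argument for gapped states; compare [11].

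**Lemma 1.** *Suppose that $H(x^D)-H(x)\ge\gamma|D|-\gamma\kappa K/10$ for all $|D|\le\kappa K$. Then there is a $(\kappa/4,\gamma\kappa/20)$-trap $\hat x$, with $\rho=\kappa K/4$, such that $|\hat x-x|\le\kappa K/10$ and $H(\hat x)\le H(x)$.*

*Proof.* Let $\hat x$ minimize $H$ within distance $\kappa K$ of $x$. The hypothesis forces $|\hat x-x|\le\kappa K/10$. A point at distance between $\kappa K/4$ and $\kappa K/2$ from $\hat x$ is at distance between $0.15\kappa K$ and $0.6\kappa K$ from $x$. Its energy is therefore at least $H(x)+\gamma\kappa K/20$. ∎

The second lemma says that a large, well-spread family has many members that fit a new block of chips almost exactly. It is proved in Appendix A by adding one chip at a time, as Talagrand does with perceptron constraints [16].

**Lemma 2 (selection).** *Fix positive $\varepsilon,\varsigma,U,V,c',\alpha'$ and $0<a_-\le a_+$. Let $A'$ consist of $m\sim\alpha'K$ rows of spreading variables, and let $\xi\sim N(0,\varsigma^2I_m)$ be independent of $A'$. Let $\mathcal Z\subset[-U,U]^K$ be a finite set independent of both. Call an ordered pair in $\mathcal Z$ regular if*
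$$a_-\le\frac{\|\zeta-\zeta'\|^2}{2K}\le a_+,\qquad \varsigma^2+\frac{\zeta\cdot\zeta'}{K}\le V .$$
*Put $\Lambda=\frac12\log(1+a_+/\varepsilon^2)+V/(2a_-)$. If the fraction of irregular pairs is at most $e^{-2\Lambda m-c'K}$, then w.h.p.*
$$\sum_{\zeta\in\mathcal Z}e^{-\|\xi+A'\zeta\|^2/2\varepsilon^2}\,\mathbf 1\{\|\xi+A'\zeta\|^2\le2\varepsilon^2(\Lambda+1)m\}\ \ge\ |\mathcal Z|\,e^{-\Lambda m-o(K)}.$$

## 3. The number of local minimum states: heavy load

We prove Theorem 1 with error $C\eta\alpha$, which suffices after renaming $\eta$. In this section constants depend only on $\beta_s$. We fix a small $\eta$ and then take $\alpha$ small. Write $R(s)=y-As$, so that $2\ell_i=s_i\,a_i\cdot R(s)+\|a_i\|^2$.

### 3.1 Lower bound

We draw a target residual that would make almost every bit stable, and count the states whose residual is close to it. Let $r_0\sim N(0,\varepsilon_0^2I_N)$ be independent of everything else, with
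$$\varepsilon_0^2=\frac{(1-\eta)^3\alpha}{2\log(1/\alpha)}.$$
Define
$$\Psi(r)=\sum_i\big(|a_i\cdot r|-(1-\eta)\alpha\big)_+ .$$

Given $A$, each $a_i\cdot r_0$ is Gaussian with standard deviation $\sqrt\alpha\,\varepsilon_0+o(1)\le\alpha/2$. The threshold $(1-\eta)\alpha$ equals $z+o(1)$ standard deviations, where $z^2=2\log(1/\alpha)/(1-\eta)$. A standard Gaussian $Z$ satisfies $\mathbb E(|Z|-z)_+\le e^{-z^2/2}\le\alpha^{1+\eta}$. Since $\Psi$ is $C\sqrt K$-Lipschitz, fact (b) gives, w.h.p.,
$$\Psi(r_0)\le\alpha^{2+\eta}K. \tag{4}$$

Apply Lemma 2 to all $N$ chips, with $\xi=\nu-r_0$, $\mathcal Z=\{\mathbf 1-s:s\in\{\pm1\}^K\}$ and $\varepsilon=\alpha^3$. Then $\xi+A\zeta=R(s)-r_0$. Take $a_\pm=1\pm\eta$ and $V=1+\beta_s^{-1}+4\eta$, so that
$$\Lambda\le\log(1/\varepsilon)+\tfrac12(1+\beta_s^{-1})+C\eta .$$
A pair is regular unless one of $|s\cdot\mathbf 1|$, $|s'\cdot\mathbf 1|$, $|s\cdot s'|$ exceeds $\eta K$. The irregular fraction is thus at most $6e^{-\eta^2K/2}$. The hypothesis of the lemma holds because $\Lambda\alpha\to0$ as $\alpha\to0$.

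Every state retained in the sum of Lemma 2 has $\|R(s)-r_0\|\le\alpha^3\sqrt K$. By (4), it belongs to
$$\mathcal S=\{s:\Psi(R(s))\le2\alpha^{2+\eta}K\}.$$
Hence, w.h.p. over $(A,\nu)$, the inequality
$$\sum_{s\in\mathcal S}e^{-\|R(s)-r_0\|^2/2\varepsilon^2}\ge2^Ke^{-\Lambda N-o(K)} \tag{5}$$
holds on a set of $r_0$ of Gaussian measure at least $1/2$.

The Gaussian density is at most $(2\pi e\varepsilon_0^2)^{-N/2}e^{o(K)}$ outside a set of measure $o(1)$. The set on which (5) holds therefore has volume at least $(2\pi e\varepsilon_0^2)^{N/2}e^{-o(K)}$. Integrating (5) over it with respect to Lebesgue measure gives
$$|\mathcal S|\,(2\pi\varepsilon^2)^{N/2}\ge(2\pi e\varepsilon_0^2)^{N/2}\,2^Ke^{-\Lambda N-o(K)}.$$
Thus $K^{-1}\log|\mathcal S|\ge\Phi_0-C\eta\alpha$.

Put $\kappa=\alpha^{1+\eta/2}$, so that $L(\kappa)=o(\alpha)$. For $s\in\mathcal S$ and $|D|\le\kappa K$, equation (1) gives
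$$H(x^D)-H(x)\ge\tfrac14\eta\alpha|D|-\alpha^{2+\eta}K .$$
Lemma 1 applies with $\gamma=\eta\alpha/4$. It places an $(\alpha^{1+\eta},\alpha^{2+\eta})$-trap within distance $\kappa K/10$ of each member of $\mathcal S$. A trap is obtained from at most $e^{\kappa\log(e/\kappa)K}\le e^{\eta\alpha K}$ members. This proves the lower bound, for traps and hence for $g_0$.

### 3.2 Upper bound

W.h.p. every state has $\|R(s)\|\le C\sqrt K$, and every $\|a_i\|^2$ is at most $\bar\alpha=(1+\eta/4)\alpha$. We work on this event. Given $R$, let $I$ be the set of chips left after deleting the $\lceil\sqrt K\rceil$ largest $|R_\mu|$. Put
$$\varepsilon_1^2=\frac{\alpha}{2(1-\eta)\log(1/\alpha)}.$$

**Large residuals.** Fix a vector $R$ with $\|R\|\le C\sqrt K$ and $\|R_I\|^2>\varepsilon_1^2N$. Since $\|R_I\|_\infty\le CK^{1/4}$, the CLT applies uniformly to $a_i\cdot R_I$. The rest of $a_i\cdot R$ is independent and symmetric, so
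$$\mathbb P(s_i\,a_i\cdot R<-\bar\alpha)\ge\tfrac12\,\mathbb P\Big(Z>\sqrt{(2-\eta)\log(1/\alpha)}\Big)-o(1)\ge\alpha^{1-\eta/3}.$$
These events are independent over $i$.

Given $A$, the density of $R(s)$ is at most $(\beta_s/2\pi)^{N/2}$. The ball of radius $C\sqrt K$ has volume at most $(C/\sqrt\alpha)^N$. By Fubini's theorem, the expected number of local minima with such residuals is at most
$$2^K\exp\big[\big(C\alpha\log(1/\alpha)-\alpha^{1-\eta/3}\big)K\big].$$
This is exponentially smaller than $e^{K\Phi_0}$.

**Small residuals.** We now bound the number of all states with $\|R_I(s)\|^2\le\varepsilon_1^2N$. At most $2^{K+1}e^{-\eta^2K/200}$ states have $|s\cdot\mathbf 1|>\eta K/10$, and these are negligible.

For any other state, $(y_\mu,R_\mu)$ is asymptotically Gaussian, uniformly in $s$. In the limit, $R_\mu$ given $y_\mu$ has law $N((1-\varrho)y_\mu,v)$, with $|\varrho|\le\eta/10$ and $1-\eta^2/100\le v\le1$. For this law,
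$$\mathbb E\big[e^{-R_\mu^2/2\varepsilon_1^2}\mid y_\mu\big]=\frac{\varepsilon_1}{\sqrt{v+\varepsilon_1^2}}\exp\Big[-\frac{(1-\varrho)^2y_\mu^2}{2(v+\varepsilon_1^2)}\Big].$$
Let $\omega(y)=\min\{(1-\eta)y^2,1/\eta\}$, which is bounded and continuous. For large $K$ we get
$$\mathbb E\exp\big[-R_\mu^2/2\varepsilon_1^2+\omega(y_\mu)/2\big]\le(1+\eta)\varepsilon_1 .$$

The chips are independent, and there are $e^{o(K)}$ possible sets $I$. Markov's inequality therefore gives, w.h.p.,
$$\sum_{I,s}\exp\Big[-\frac{\|R_I(s)\|^2}{2\varepsilon_1^2}+\frac12\sum_{\mu\in I}\omega(y_\mu)\Big]\le2^K\big((1+\eta)\varepsilon_1\big)^Ne^{o(K)},$$
where $s$ runs over the remaining states. By the law of large numbers, $\sum_{\mu\in I}\omega(y_\mu)\ge N(1+\beta_s^{-1}-C\eta)$ for every $I$. The number of these states with a small residual is thus at most
$$2^K\varepsilon_1^N\exp\big[-N/(2\beta_s)+C\eta N\big]\le e^{K(\Phi_0+C\eta\alpha)}.$$
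This completes the proof of Theorem 1. ∎

Since $\Phi_0\to\log2$ as $\alpha\to0$, the typical count exceeds the SK value $e^{0.1992K}$ under heavy load, at every fixed noise level.

The annealed count is exponentially larger than the typical one. To see this, change the noise parameter from $\beta_s$ to $\beta_s+1$. The relative entropy cost per chip is $\frac12[\log(1+\beta_s^{-1})-(1+\beta_s)^{-1}]$. Applying Theorem 1 under the changed law gives
$$\liminf_{K\to\infty} K^{-1}\log\mathbb E g_0\ge\Phi_0(\alpha,\beta_s)+\frac\alpha2\big[\beta_s^{-1}-\log(1+\beta_s^{-1})\big]-o(\alpha).$$

## 4. Distribution of the low-energy states

From now on $\alpha$ and $\beta_s$ are arbitrary. Constants, and the meaning of "small", depend only on them. Let $P(\Delta,\delta)$ be the largest size of a subset of $\mathcal G(\Delta)$ whose pairwise distances exceed $\delta K$.

**Proposition 3.** *There are $\eta_1,\delta_0,c>0$ such that, for all small $\Delta,\Delta'>0$, w.h.p.*
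$$\log P(\Delta,\delta_0)\ge\eta_1\Delta K\quad\text{or}\quad\log P(\Delta',c\Delta^2)\ge\eta_1\Delta'K .$$

The idea is that the ground state responds to added noise. If there are few valleys, it must respond within a valley. The reaction field of the cavity method [17] then opens a gap in the flip costs. But a gapped state is too rigid to respond within its valley.

### 4.1 Response to the noise

Let $x^*$ be a uniformly chosen ground state. Given $w$, the $\ell_i(0)$ are independent and asymptotically $N(\alpha/2,\alpha\sigma^2)$. A positive fraction of them are thus below $-1$. Flipping these bits with a small constant probability and using (2), we find $H(x^*)\le H(0)-cK$. Hence, w.h.p.,
$$w\cdot Ax^*\le-cK. \tag{6}$$

Fix a small $t$ and put $n=\lfloor tK\rfloor$. Separate the last $n$ users, writing $A=(\bar A,\hat A)$ and $x=(\bar x,\tau)$. Split the noise as $w=w_0+\sqrt t\,g$, with $g$ standard Gaussian and $w_0\sim N(0,(\sigma^2-t)I)$ independent. We call $(\bar A,w_0)$ the *base*. Define
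$$H_0(\bar x)=\tfrac12\|w_0+\bar A\bar x\|^2,\qquad u(\lambda,\tau)=\lambda\sqrt t\,g+\hat A\tau,\qquad v(\lambda,\tau)=\lambda^2t+\|\tau\|^2/K .$$
The coordinates of $u(\lambda,\tau)$ are independent, with variance $v(\lambda,\tau)$. With $u=u(1,\tau)$,
$$H(\bar x,\tau)=H_0(\bar x)+u\cdot\bar A\bar x+\big(u\cdot w_0+\tfrac12\|u\|^2\big). \tag{7}$$

W.h.p. $\|\hat A^Tg\|,\|\hat A^Tw_0\|\le C\sqrt n$ and $g\cdot w_0=o(K)$. So, for all $\tau\in\{0,1\}^n$, the quantities $\|u\|^2$, $|g\cdot\hat A\tau|$ and the last bracket in (7) are $O(tK)$.

The vector $g-\sqrt t\,w/\sigma^2$ is independent of $(A,w,x^*)$. Thus (6) gives a constant $c_1>0$ such that, w.h.p.,
$$g\cdot\bar A\bar x^*\le-c_1\sqrt t\,K. \tag{8}$$
By fact (c), we can fix $\eta_0\in(0,1]$ so that any list $\mathcal L$ of at most $e^{\eta_0tK}$ states determined by the base satisfies, w.h.p.,
$$\max_{z\in\mathcal L}|g\cdot\bar Az|\le\tfrac14c_1\sqrt t\,K. \tag{9}$$

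### 4.2 A uniform estimate

For $\delta\in(0,1]$ define
$$\Gamma_z(u)=\min_{|\bar x-z|\le\delta K}\big[H_0(\bar x)+u\cdot\bar A(\bar x-z)\big],\qquad\psi_z(v)=\mathbb E_G\,\Gamma_z(\sqrt v\,G),$$
where $G$ is standard Gaussian. For any list $\mathcal L$ as above, w.h.p.
$$\big|\Gamma_z(\theta u(\lambda,\tau))-\psi_z(\theta^2v(\lambda,\tau))\big|\le C\sqrt\delta\,tK \tag{10}$$
simultaneously for all $z\in\mathcal L$, $\theta\in\{1,2,-2\}$, $\tau\in\{0,\frac12,1\}^n$ and $\lambda=\sqrt{1+j/(4tK)}$ with $0\le j\le n$.

To prove this, condition on the base. The function $\Gamma_z$ is concave and $C\sqrt{\delta K}$-Lipschitz. As a function of $g$ and the spreading variables in $\hat A$, the quantity $\Gamma_z(\theta u)$ is concave and $C\sqrt{\delta tK}$-Lipschitz. By (b), a deviation of $C'\sqrt\delta\,tK$ from its mean has probability at most $Ce^{-cC'^2tK}$. For large $C'$ this beats the $e^{O(tK)}$ choices. Finally, the CLT couples each coordinate of $u$ to a Gaussian with $L^2$ error $o(1)$, uniformly in $\tau$. The mean therefore differs from $\psi_z$ by $o(K)$.

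We first use (10) with $\delta=1$ and $z=0$. The function $\psi_0(v)-\frac12\|w_0\|^2$ is $C\sqrt K$-Lipschitz in $w_0$. W.h.p. it is within $o(K)$ of its mean $\phi(\sqrt{\sigma^2-t+v})$, where
$$\phi(r)=\mathbb E_G\min_{\bar x}\big[r\,G\cdot\bar A\bar x+\tfrac12\|\bar A\bar x\|^2\big].$$
The function $\phi$ is $CK$-Lipschitz, and $\psi_0$ is nonincreasing by concavity. Hence $\psi_0(v)\ge\min H_0-CtK$ for $v\le8t$.

Put $\mathcal E(\bar x)=H_0(\bar x)-\min H_0$. Taking $\theta=\pm2$ in (10) gives $|u(1,\tau)\cdot\bar A\bar x|\le\frac12\mathcal E(\bar x)+CtK$. By (7), every state satisfies
$$\tfrac12\mathcal E(\bar x)-CtK\le H(\bar x,\tau)-\min H_0\le\tfrac32\mathcal E(\bar x)+CtK .$$
So there are constants $C_1,C_2$ such that, w.h.p., the set $\mathcal G_0=\{\mathcal E\le C_2tK\}$ satisfies
$$\bar x^*\in\mathcal G_0,\qquad\mathcal G_0\times\{0\}\subset\mathcal G(C_1t). \tag{11}$$

Let $F(t,\delta)$ be the event $\log P(C_1t,\delta)\le\eta_0tK$. W.h.p. on this event, every $\delta K$-separated subset of $\mathcal G_0$ has at most $e^{\eta_0tK}$ elements.

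### 4.3 Few valleys imply a gap

Put $\gamma_0=c_1/12$. We show that, w.h.p. on $F(t,\delta)$,
$$\sum_{i=1}^K\big(\gamma_0-\ell_i(x^*)\big)_+\le C\sqrt\delta\,K. \tag{12}$$

Let $\mathcal L$ be a maximal $\delta K$-separated subset of $\mathcal G_0$, chosen from the base. By (11), some $z\in\mathcal L$ has $|\bar x^*-z|\le\delta K$. Let $D$ be a set of even size among the last $n$ users.

Choose $\tau^+,\tau^-\in\{0,1\}^n$ that agree with $\tau^*$ off $D$, are complementary on $D$, and each have $|D|/2$ ones in $D$. Let $\tau^\circ$ be their average, and put $\lambda^2=1+|D|/(4tK)$. Then
$$v(1,\tau^\pm)=v(\lambda,\tau^\circ),\qquad\lambda-1\ge|D|/(9tK).$$
Applying (10) twice and then inserting $\bar x^*$ in the minimum gives
$$\Gamma_z(u(1,\tau^\pm))\le H_0(\bar x^*)+u(\lambda,\tau^\circ)\cdot\bar A(\bar x^*-z)+C\sqrt\delta\,tK .$$

Average over the two signs and use (7). Then (8) and (9) give
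$$\frac12\sum_\pm\Big[\min_{\bar x}H(\bar x,\tau^\pm)-H(\bar x^*,\tau^\pm)\Big]\le(\lambda-1)\sqrt t\,g\cdot\bar A(\bar x^*-z)+C\sqrt\delta\,tK\le-\gamma_0|D|+C\sqrt\delta\,tK .$$
The two sets of flips leading from $\tau^*$ to $\tau^\pm$ partition $D$. So (1) gives
$$\frac12\sum_\pm\big[H(\bar x^*,\tau^\pm)-H(x^*)\big]\le\frac12\sum_{i\in D}\ell_i(x^*)+\frac14L(t)|D| .$$
The sum of the two left sides is nonnegative, because $x^*$ is a ground state. For small $t$ we have $L(t)\le2\gamma_0$, and therefore
$$\sum_{i\in D}\ell_i(x^*)\ge\gamma_0|D|-C\sqrt\delta\,tK .$$

Take $D$ to be those of the last $n$ users with $\ell_i(x^*)<\gamma_0$, dropping one if necessary. The average of $(\gamma_0-\ell_i)_+$ over the last $n$ users is then at most $C\sqrt\delta$. These terms lie in $[0,\gamma_0]$ and the users are exchangeable. The average over all users thus differs from it by $o(1)$ in probability, which proves (12).

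### 4.4 A gap implies many valleys

Fix $\delta_0$ with $L(\delta_0)\le\gamma_0/2$. For small $t$, we show that $F(t,\delta_0)$ and the event
$$\sum_i\big(\gamma_0-\ell_i(x^*)\big)_+\le tK \tag{13}$$
occur together with probability $o(1)$.

Let $\ell_i^0$ be the flip costs for $H_0$. Then $|\ell_i(x^*)-\ell_i^0(\bar x^*)|=|a_i\cdot u(1,\tau^*)|$, and the squares of these differences sum to $O(tK)$. Since $(|r|-\gamma_0/2)_+\le r^2/(2\gamma_0)$, condition (13) puts $\bar x^*$ in the set
$$\mathcal G_0'=\Big\{\bar x\in\mathcal G_0:\sum_i\big(\gamma_0/2-\ell_i^0(\bar x)\big)_+\le C_3tK\Big\}.$$
This set is determined by the base.

If $\bar x,\bar x'\in\mathcal G_0'$ are at distance $k\le\delta_0K$, then (1) gives
$$C_2tK\ge H_0(\bar x')-H_0(\bar x)\ge\gamma_0k/4-C_3tK .$$
Hence $k\le CtK$. On $F(t,\delta_0)$, a maximal $\delta_0K$-separated subset of $\mathcal G_0'$ has at most $e^{\eta_0tK}$ elements. Every point of $\mathcal G_0'$ is within distance $CtK$ of one of them.

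There are $e^{O(t\log(1/t))K}$ possible displacements, each of norm $O(\sqrt{tK})$. By (9) and (c),
$$\max_{\bar x\in\mathcal G_0'}|g\cdot\bar A\bar x|\le\tfrac14c_1\sqrt t\,K+Ct\sqrt{\log(1/t)}\,K .$$
For small $t$ this contradicts (8).

By (12), the event $F(t',ct^2)$ implies (13) w.h.p., for any small $t'$ and a suitable constant $c$. So $F(t,\delta_0)\cap F(t',ct^2)$ has probability $o(1)$. Proposition 3 follows with $\Delta=C_1t$, $\Delta'=C_1t'$ and $\eta_1=\eta_0/C_1$. ∎

## 5. Beyond single-bit flips: traps at every load

Separated low-energy states need not be local minima, and descents from them might merge. To prevent this, we hold back a few chips and use them to stabilize the soft bits. We first need to know that soft bits are rare. The next lemma is a uniform version, with a slightly weaker exponent, of the pseudogap argument of Palmer and Pond [18]. It is proved in Appendix B.

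**Lemma 4.** *Fix a small $\gamma$, and consider a system whose ratio of chips to users tends to a limit in $[\alpha/2,\alpha]$. W.h.p., every $x$ satisfying*
$$H(x^D)-H(x)\ge-\gamma|D|\quad\text{for all }D \tag{14}$$
*has at most $\gamma^{1.9}K$ bits with $\ell_i(x)\le\gamma$.*

**Proposition 5.** *Let $\Delta$ be small and $\Delta^{1/6}\le\delta\le1$. There are $\kappa',h>0$ such that, w.h.p. on the event $\log P(\Delta,\delta)\ge\eta_1\Delta K$, the set $\mathcal G(3\Delta)$ contains at least $e^{\eta_1\Delta K/2}$ $(\kappa',h)$-traps with disjoint balls.*

*Proof.* Put
$$\gamma=8\Delta/\delta,\qquad m=\lfloor\gamma^{3/2}K\rfloor,\qquad\kappa=\gamma^{2.1}.$$
Then $\gamma$ is small, $\delta\ge\gamma^{0.2}/2$ and $\Delta\ge\gamma^{1.2}/16$. Let $(A'',w'')$ describe the last $m$ chips. Let $H'$ be the Hamiltonian of the other chips, with flip costs $\ell_i'$.

*Removing the chips.* We have $H'\le H$. Evaluating $H$ at a minimizer of $H'$ gives, w.h.p.,
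$$\min H\le\min H'+Cm\le\min H'+\Delta K .$$
So $\{H'\le\min H'+2\Delta K\}$ contains a $\delta K$-separated family of size at least $e^{\eta_1\Delta K}$. We choose it using only the first $N-m$ chips.

*Making the states nearly stable.* Following Ekeland's variational principle [19], replace each member $z$ by a minimizer $x$ of $H'(x)+\gamma|x-z|$. Then $H'(x)\le H'(z)$ and $|x-z|\le2\Delta K/\gamma=\delta K/4$. The new states are therefore $\delta K/2$-separated. By the triangle inequality they satisfy (14) for $H'$.

By Lemma 4, the set $B=\{i:\ell_i'(x)\le\gamma\}$ has at most $\gamma^{1.9}K$ elements. Put $v_x=2\gamma s_B$. Since every $\ell_i'\ge-\gamma$, we have
$$\sum_{i\in D}\ell_i'(x)+v_x\cdot s_D\ge\gamma|D|\quad\text{for all }D,\qquad\|v_x\|\le2\gamma^{1.95}\sqrt K. \tag{15}$$
Thus $v_x$ is an extra field that would stabilize $x$.

*Selecting states that receive this field.* Put $\zeta_x=x-(K/m)v_x$. The correction has norm $O(\gamma^{0.45}\sqrt K)$, and its coordinates are bounded independently of $K$. Hence $\|\zeta_x\|\le2\sqrt K$, and $\|\zeta_x-\zeta_{x'}\|^2\ge\delta K/4$ for $x\ne x'$.

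Apply Lemma 2 to these vectors, with $\xi=w''$, $\varepsilon=\gamma^2$, $a_-=\delta/8$, $a_+=8$ and $V=\sigma^2+4$. Only diagonal pairs are irregular. Moreover $\Lambda\le C\gamma^{-0.2}$, so
$$\Lambda m\le C\gamma^{1.3}K\le\eta_1\Delta K/4 .$$
The hypothesis of the lemma holds. W.h.p. at least $e^{\eta_1\Delta K/2}$ of the states therefore satisfy
$$w''+A''x=\tfrac KmA''v_x+d_x,\qquad\|d_x\|\le\gamma\sqrt m. \tag{16}$$

*The barrier.* Take such a state and let $|D|\le\kappa K$. Apply (3) to $A''$ with $f=2\gamma^{1.9}$. It gives
$$\Big|\tfrac KmA''v_x\cdot A''s_D-v_x\cdot s_D\Big|\le C\gamma^{3.2}\sqrt{\log(1/\gamma)}\,K,\qquad|d_x\cdot A''s_D|\le C\gamma^{3.55}K .$$
Both errors are much smaller than $\gamma\kappa K=\gamma^{3.1}K$. Also $L(\kappa)\le\gamma$.

By (1), (15) and (16),
$$H(x^D)-H(x)\ge H'(x^D)-H'(x)+(w''+A''x)\cdot A''s_D\ge\frac\gamma2|D|-\frac{\gamma\kappa K}{20}.$$
Lemma 1, with slope $\gamma/2$, gives a trap within distance $\kappa K/10$ of $x$. The balls of these traps are disjoint because $\kappa\ll\delta$.

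Finally, (3) and (16) give $\|w''+A''x\|^2\le C\gamma^{2.4}K\le\Delta K$. Each trap therefore has energy at most $\min H'+3\Delta K\le\min H+3\Delta K$. ∎

*Proof of Theorem 2.* Put $\Delta_1=\Delta/3$, $\delta'=c\Delta_1^2$ and $\Delta'=(\delta')^6$, with $c$ from Proposition 3. By that proposition, w.h.p. the event in Proposition 5 occurs for $(\Delta_1,\delta_0)$ or for $(\Delta',\delta')$. In either case $\mathcal G(\Delta)$ contains at least $e^{\eta_1\Delta'K/2}$ traps with disjoint balls, and $\Delta'$ is a constant multiple of $\Delta^{12}$. Take for $\kappa$ and $h$ the smaller of the values from the two cases. ∎

The traps also obstruct thermal dynamics. Consider a Markov chain that is reversible for $e^{-\beta H}$ and flips at most $\kappa K$ bits per step. Start it at a $(\kappa,h)$-trap. By reversibility, the probability of being at a distance in $[\rho,2\rho]$ at any given time is at most $2^Ke^{-\beta hK}$. The chain cannot jump over this shell. For $\beta\ge3/h$ it therefore stays within distance $\rho$ for $e^K$ steps, with probability at least $1-(2/e^2)^K$.

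## 6. Summary

Under heavy load we found the typical exponent of the number of local minima up to $o(\alpha)$, including its dependence on the noise. States stable against flips of $\alpha^{1+\eta}K$ bits have the same exponent to this accuracy. The annealed exponent is strictly larger.

At every load and every positive noise level, we showed that exponentially many traps lie arbitrarily close in energy per user to the MAP solution. This proves that the quenched count is exponential, as predicted in [2]. It also shows that allowing cluster flips, up to a small positive fraction of the bits, does not remove the exponential count.

We have not determined the exponent at general $\alpha$, so the replica-symmetric equations of [2] remain unproved there. The power 12 in Theorem 2 has not been optimized.

## Appendix A. Proof of the selection lemma

**One chip.** Let $\langle\cdot\rangle$ be the average under a probability measure on $\mathcal Z$ for which two independent samples form an irregular pair with probability $o(1)$. For a fresh chip, with spreading row $b$ and noise $\xi_1$, put
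$$X_\zeta=\xi_1+b\cdot\zeta/\sqrt K,\qquad f(\zeta)=e^{-X_\zeta^2/2\varepsilon^2}.$$
We claim that, for any sequence of such measures,
$$\mathbb E\log\langle f\rangle\ge-\Lambda-o(1). \tag{17}$$

Fix a large integer $q$ and a small $\iota>0$. Draw $M$ independent samples from the measure. Colour each sample by $\|\zeta\|^2/K$, and each pair by $\zeta\cdot\zeta'/K$, rounded to precision $\iota$.

By the pigeonhole principle and Ramsey's theorem, any $M_0(q,\iota)$ samples contain $q$ that have a single sample colour and a single pair colour. Take $M\ge M_0/\iota$ and extract such $q$-tuples repeatedly. They cover all but a fraction $\iota$ of the samples. Jensen's inequality gives
$$\log\langle f\rangle\ge\log(1-\iota)+\mathbb E_{\rm samples}\ \operatorname*{avg}_{\text{tuples }T}\ \log\Big(\frac1q\sum_{\zeta\in T}f(\zeta)\Big). \tag{18}$$
The last logarithm lies between $-\frac1q\sum_{\zeta\in T}X_\zeta^2/2\varepsilon^2$ and $0$, so its second moment is bounded. In particular, draws containing an irregular pair contribute $o(1)$ in expectation.

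Consider a tuple whose pairs are regular. Let $K\to\infty$ and then $\iota\to0$. By the multivariate CLT, every subsequential limit of $(X_\zeta)_{\zeta\in T}$ has the form
$$(Z_0+\sqrt a\,Z_j)_{j\le q}.$$
Here the $Z_j$, $j\ge1$, are independent standard Gaussians, $a\in[a_-,a_+]$, and $Z_0$ is an independent centred Gaussian of variance at most $V$. This variance is nonnegative for large $q$, because the common normalized inner product is at least $-U^2/(q-1)$ and $\varsigma>0$.

Now let $q\to\infty$. By the law of large numbers given $Z_0$, the expected logarithm in (18) converges to
$$\mathbb E\log\mathbb E\big[e^{-(Z_0+\sqrt aZ_1)^2/2\varepsilon^2}\mid Z_0\big]=-\frac12\log\Big(1+\frac a{\varepsilon^2}\Big)-\frac{\operatorname{Var}Z_0}{2(a+\varepsilon^2)}\ge-\Lambda .$$
The convergence is uniform over the compact range of $(a,\operatorname{Var}Z_0)$. This proves (17).

**All chips.** Define
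$$W_j=\sum_{\zeta\in\mathcal Z}\exp\Big[-\frac1{2\varepsilon^2}\sum_{\mu\le j}(\xi+A'\zeta)_\mu^2\Big].$$
Stop when $W_j$ first falls below $|\mathcal Z|e^{-\Lambda m-c'K/3}$. Before that time, the associated Gibbs measure gives irregular pairs probability at most $e^{-c'K/3}$.

By (17), the increments of $\log W_j$ have conditional mean at least $-\Lambda-o(1)$. They also have bounded conditional second moments. Doob's inequality shows that, w.h.p., the stopped process stays above $\log|\mathcal Z|-\Lambda m-o(K)$. So it is never stopped, and $W_m\ge|\mathcal Z|e^{-\Lambda m-o(K)}$.

The terms excluded by the indicator in Lemma 2 sum to at most $|\mathcal Z|e^{-(\Lambda+1)m}$, which is negligible. ∎

## Appendix B. Proof of the pseudogap bound

Let $\alpha'$ be the ratio of chips to users, and put $f=\gamma^{1.9}$ and $k=\lfloor fK/2\rfloor$.

**The couplings into any large set are not too weak.** Let $M_{ij}=KJ_{ij}^2/\alpha'-1$ for $i\ne j$, and $M_{ii}=0$. Along a cycle of four distinct indices, the four variables $\sqrt{K/\alpha'}\,J_{ij}$ converge to independent standard Gaussians, with all moments bounded. Hence $\mathbb E\operatorname{tr}M^4=o(K^4)$, and $\|M\|=o(K)$ w.h.p.

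For every set $B_1$ of size $k$, this gives $\|M\mathbf 1_{B_1}\|^2=o(K^3)$. So all but $o(K)$ indices $i\notin B_1$ satisfy
$$\sum_{j\in B_1}J_{ij}^2\ge cf. \tag{19}$$

**Too many soft bits would allow a descent.** Suppose that $x$ satisfies (14) and has more than $fK$ bits with $\ell_i\le\gamma$. Choose disjoint sets $B_1,B_2$ of $k$ such bits each. Let $Q_{ij}=s_is_jJ_{ij}$ on their union, so that $\|Q\|\le L(f)$. By (2) and (14), every $p\in[0,1]^{B_1\cup B_2}$ satisfies
$$2\gamma\sum_ip_i+\tfrac12\,p\cdot Qp\ge0. \tag{20}$$

Put $\vartheta=1/\log^2(1/\gamma)$. For $j\in B_1$, let the $p_j$ be independent Bernoulli variables of mean $\vartheta$. For $i\in B_2$, put
$$X_i=\sum_{j\in B_1}Q_{ij}(p_j-\vartheta),\qquad p_i=\vartheta\,\mathbf 1\{X_i<0\}.$$
Since $\max|J_{ij}|=o(1)$, the Berry–Esseen theorem and (19) give $\mathbb E(X_i)_-\ge c\sqrt{\vartheta f}$ for all but $o(K)$ indices $i\in B_2$. This holds uniformly in $x$, $B_1$ and $B_2$.

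Expand $p\cdot Qp$ in blocks. The cross term contains $-2\vartheta\sum_{i\in B_2}(X_i)_-$. Since $Q$ has zero diagonal, the remaining terms have total expectation at most $4\vartheta^2L(f)k$. Hence
$$\mathbb E\,p\cdot Qp\le4\vartheta^2L(f)k-c\,\vartheta\sqrt{\vartheta f}\,k,\qquad\mathbb E\sum_ip_i\le2\vartheta k .$$
Averaging (20) yields
$$c\sqrt{\vartheta f}\le8\gamma+4\vartheta L(f).$$
The left side is of order $\gamma^{0.95}/\log(1/\gamma)$. The right side is $O(\gamma^{0.95}/\log^{3/2}(1/\gamma))$. This is impossible for small $\gamma$. ∎

## References

1. T. Tanaka, IEEE Trans. Inf. Theory **48**, 2888 (2002).
2. J. P. L. Hatchett and J. Inoue, *Counting solutions for the CDMA multiuser MAP demodulator*, arXiv:cond-mat/0701638.
3. F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980).
4. Y. Sun, *A family of likelihood ascent search multiuser detectors: approach to single-user performance via quasi-large random sequence CDMA*, arXiv:0711.3867.
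5. D. Papailiopoulos, *Polynomial-time MIMO detection at the maximum-likelihood threshold*, arXiv:2609.19405.
6. B. Hassibi, M. Hansen, A. G. Dimakis, H. A. J. Alshamary and W. Xu, *Optimized Markov chain Monte Carlo for signal detection in MIMO systems*, arXiv:1310.7305.
7. L. Addario-Berry, L. Devroye, G. Lugosi and R. I. Oliveira, *Local optima of the Sherrington–Kirkpatrick Hamiltonian*, J. Math. Phys. **60** (2019).
8. B. McKenna and Q. Wu, *A simple approach to the complexity of mean field Ising spin glasses*, arXiv:2611.08374.
9. D. Minzer, A. Sah and M. Sawhney, *On perfectly friendly bisections of random graphs*, Ann. Probab. **52** (2024).
10. Y. Dandi, D. Gamarnik and L. Zdeborová, *Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality*, preprint (2023).
11. M. Sellke, *Exponentially slow mixing of the low temperature SK model*, arXiv:2511.22621.
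12. S. Chatterjee, *Disorder chaos and multiple valleys in spin glasses*, arXiv:0907.3381.
13. W.-K. Chen, M. Handschy and G. Lerman, *On the energy landscape of the mixed even p-spin model*, arXiv:1609.04368.
14. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, arXiv:1011.3027.
15. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).
16. M. Talagrand, *Mean Field Models for Spin Glasses*, Vols. I and II (Springer, 2011).
17. M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
18. R. G. Palmer and C. M. Pond, J. Phys. F **9**, 1451 (1979).
19. I. Ekeland, J. Math. Anal. Appl. **47**, 324 (1974).
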